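\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\mesh}{mesh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Monotone rearrangement and families of intervals]{Monotone rearrangement does not increase\\ oscillation over families of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35, 46E30, secondary 26A16, 55M20}
\keywords{monotone rearrangement, Campanato norm, packing, rising sun lemma}

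\begin{document}

\begin{abstract}
We bound the joint oscillation of a monotone rearrangement over any finite family of non-overlapping intervals, measured in any rearrangement-invariant norm, by the oscillation of the original function over finer families. The constant is $1$. The case of one interval and the $L^2$ norm contains the theorem of Slavin and Zatitskii on generalized Campanato norms. The proof rests on Brouwer's theorem and also yields a rising sun lemma with several levels.
\end{abstract}

\maketitle

\section{Introduction}
We work on $I=[0,1]$; any other finite interval is handled by rescaling. The letters $J$ and $K$ are reserved for closed subintervals of $I$, and $\av{f}{J}$ is the Lebesgue average of $f$ over $J$. All functions are real-valued, $f^\pm=\max(\pm f,0)$, and monotonicity is understood in the non-strict sense. The decreasing rearrangement of $f$ is
$$
f^*(s)=\inf\{\lambda\in\R\colon |\{f>\lambda\}|\le s\},\qquad 0<s<1.
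$$
For $0<p<\infty$, put
$$
\osc_p(\phi,J)=\inf_{c\in\R}\av{|\phi-c|^p}{J}^{1/p},
$$
so that $\osc_2^2(\phi,J)=\av{\phi^2}{J}-\av{\phi}{J}^2$. Given a continuous increasing function $\xi$ with $\xi(0)=0$, the generalized Campanato norm $\|\phi\|_{\LL_\xi}$ is the least $C$ such that $\osc_2(\phi,J)\le C\xi(|J|)$ for all $J$. Slavin and Zatitskii~\cite{SZ} proved that
\begin{equation}\label{eqSZ}
\|\phi^*\|_{\LL_\xi}\le\|\phi\|_{\LL_\xi}.
\end{equation}
This norm tests a function on one interval at a time. We show that \eqref{eqSZ} is a special case of an inequality that holds for any number of intervals at once.

A \emph{packing} is a finite, possibly empty, family $\pi$ of non-degenerate subintervals of $I$ with disjoint interiors. We write $|\pi|$ for their total length and $\mesh\pi$ for the largest length. We say that $\pi$ is \emph{finer} than a packing $\sigma$, and write $\pi\preceq\sigma$, if there is a map $\kappa\colon\pi\to\sigma$ such that
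\begin{equation}\label{finer}
\sum_{J\in\pi\colon\kappa(J)=K}|J|\le|K|,\qquad K\in\sigma.
\end{equation}
In other words, $\pi$ is obtained by cutting the members of $\sigma$, discarding some pieces, and translating the rest.

A functional $N\colon L^1(I)\to[0,\infty]$ is called \emph{admissible} if it is convex and lower semicontinuous, $N(0)=0$, $N(f)\to\infty$ as $\|f\|_1\to\infty$, and
\begin{equation}\label{adm}
N(g)\le N(f)\quad\text{whenever}\quad (g^+)^*\le(f^+)^*\ \text{ and }\ (g^-)^*\le(f^-)^*.
\end{equation}
There are two main examples. One is any rearrangement-invariant Banach function norm (with the Fatou property, as in~\cite{BS}). The other is $N(f)=\int_IQ(f)$, where
\begin{equation}\label{Q}
Q\colon\R\to[0,\infty)\ \text{ is convex},\qquad Q(0)=0,\qquad Q(\pm\infty)=\infty.
\end{equation}
The oscillation of $\phi$ over a packing $\pi$ is
\begin{equation}\label{Osc}
\Osc_N(\phi,\pi)=\inf_{c\in\R^\pi}N\Big(\sum_{J\in\pi}(\phi-c_J)\chi_J\Big).
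\end{equation}
In the second example it equals $\sum_{J\in\pi}\inf_c\int_JQ(\phi-c)$.

The earlier rearrangement theorems for mean oscillation with constant $1$ concern a supremum over single intervals. Klemes~\cite{Kl} treated BMO with the $L^1$ norm by means of the rising sun lemma; that method is developed in Korenovskii's book~\cite{Kor}. Stolyarov and Zatitskiy~\cite{StZ} treated a family of classes that includes quadratic BMO and $A_p$. Two papers followed~\cite{SZ}. Abdrakhmanov, Slavin, and Zatitskii~\cite{ASZ} handled $\sup_J\inf_c\av{Q(\phi-c)}{J}$ for even convex $Q$, with no dependence on the scale, and Gunawardana~\cite{Gun} obtained the scale-dependent result for $A_2$ weights.

Sums of mean oscillations over packings appear in the work of Brudnyi~\cite{Br71} and of Garsia and Rodemich~\cite{GR}. Astashkin and Milman~\cite{AM} used interpolation to show that functionals of Garsia--Rodemich type are monotone under rearrangement up to a constant factor. The same is true of the $L^p$ modulus of continuity, by results of Oswald~\cite{Osw} and Brudnyi~\cite{Br75}. The constant $1$ is known for integrated differences~\cite{GR} and, by recent work of Barza and Lind~\cite{BL}, for sums built from the pointwise oscillation $\sup_J\phi-\inf_J\phi$. In the latter case, each interval $K$ for $\phi^*$ is matched with an interval on which $\phi$ stays in the range $\phi^*(K)$, so the matching intervals do not overlap. For mean oscillations, intervals chosen separately for different $K$ may overlap. This is a real obstacle: the John--Nirenberg space $JN_q$, which is defined by packings, is not preserved by monotone rearrangement~\cite{DHKY}.

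Our main result is the following.

\begin{theorem}\label{th1}
Let $N$ be admissible and $\phi\in L^1(I)$. Then, for every packing $\sigma$,
\begin{equation}\label{main}
\Osc_N(\phi^*,\sigma)\le\sup_{\pi\preceq\sigma}\Osc_N(\phi,\pi).
\end{equation}
\end{theorem}

The members of $\sigma$ may have arbitrary positions and lengths, so \eqref{main} implies many norm inequalities.

\begin{corollary}\label{cor}
None of the following quantities increases when $\phi\in L^1(I)$ is replaced by $\phi^*$.
\begin{enumerate}
\item For $Q$ as in \eqref{Q} and an increasing function $\theta\colon(0,1]\to[0,\infty)$,
$$
\sup_\pi\sum_{J\in\pi}|J|\Big(\inf_c\av{Q(\phi-c)}{J}-\theta(|J|)\Big).
$$
\item For an admissible $N$ and $s,t>0$,
$$
\sup\{\Osc_N(\phi,\pi)\colon \mesh\pi\le t,\ |\pi|\le s\}.
$$
\item For $1\le p<\infty$, $p\le q\le\infty$, and an increasing $\xi\colon(0,1]\to(0,\infty)$,
$$
\|\phi\|_{\LL_\xi^{p,q}}:=\sup_{\pi\ne\varnothing}\frac{\big(\sum_{J\in\pi}|J|\osc_p^p(\phi,J)\big)^{1/p}}{\xi(\mesh\pi)\,|\pi|^{1/p-1/q}}.
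$$
\end{enumerate}
\end{corollary}

For $Q(x)=x^2$ and $\theta=C^2\xi^2$, the quantity in (1) is the total amount by which $\phi$ violates the condition $\|\phi\|_{\LL_\xi}\le C$. Inequality \eqref{eqSZ} says that if this amount is zero for $\phi$, then it is zero for $\phi^*$; the corollary says that it never grows. The theorems of~\cite{ASZ} and~\cite{Gun} are the zero cases of (1) for constant $\theta$ and for $Q=\cosh-1$, respectively.

For $q=\infty$, the norm in (3) is the Campanato norm $\sup_J\osc_p(\phi,J)/\xi(|J|)$. For $q=p$, it is a Nikol'skii-type norm written in terms of local approximation; see~\cite{Br71}. For $p=1$ and $\xi\equiv1$, it is a form of the Garsia--Rodemich functional.

The norms in (3) are of weak type in $q$. Their strong-type counterparts are the moduli
$$
\xi^{p,q}_\phi(t)=\sup_{\mesh\pi\le t}\Big\|\sum_{J\in\pi}\osc_p(\phi,J)\chi_J\Big\|_{L^q(I)},\qquad 0<t\le1.
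$$
In this notation, \eqref{eqSZ} reads $\xi^{2,\infty}_{\phi^*}\le\xi^{2,\infty}_\phi$. We determine all exponents for which such an inequality is true.

\begin{theorem}\label{th2}
Let $0<p<\infty$ and $0<q\le\infty$. The inequality $\xi^{p,q}_{\phi^*}\le\xi^{p,q}_\phi$ holds for all $\phi\in L^p(I)$ if and only if $p\ge1$ and $q\in\{p,\infty\}$.
\end{theorem}

Our method also gives a decomposition theorem. For an at most countable family $\pi$ of non-degenerate intervals with disjoint interiors, let $A_\pi\phi$ be the function equal to $\av{\phi}{J}$ on each $J\in\pi$ and to $\phi$ elsewhere.

\begin{theorem}\label{th3}
Let $\phi\in L^1(I)$ and let $\sigma$ be a packing. There are an at most countable family $\pi$ as above, a map $\kappa\colon\pi\to\sigma$ satisfying \eqref{finer}, and numbers $c_K$, $K\in\sigma$, such that
\begin{equation}\label{sun}
(A_\pi\phi)^*=c_K\ \text{ a.e. on each }K\in\sigma,\qquad \av{\phi}{J}=c_{\kappa(J)}\ \text{ for each }J\in\pi.
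\end{equation}
For this $\pi$ and every convex $H\colon\R\to\R$ with $H(\phi)\in L^1(I)$,
\begin{equation}\label{jensen}
\sum_{K\in\sigma}|K|\big(\av{H(\phi^*)}{K}-H(\av{\phi^*}{K})\big)\le\sum_{J\in\pi}|J|\big(\av{H(\phi)}{J}-H(\av{\phi}{J})\big).
\end{equation}
\end{theorem}

If $\sigma=\{[0,s]\}$, then \eqref{sun} provides intervals with a common average $c$, outside of which $\phi\le c$ a.e. This is the rising sun lemma, with the measure $s$ prescribed in place of the level $c$.

We do not use \eqref{eqSZ} or the geometric construction in its proof. Instead, we find a step function $g$ that is nearly the best approximation of $\phi$ on its own partition, and whose rearrangement $g^*$ is constant on every $K\in\sigma$. This is done in Section~\ref{lip}, where Theorem~\ref{th1} is proved for Lipschitz functionals. Section~\ref{gen} passes to all admissible functionals. Section~\ref{rest} contains the remaining proofs. It also shows that in \eqref{main} one can neither avoid cutting the members of $\sigma$ nor replace the best constants by averages.

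\section{Proof of Theorem~\ref{th1} in the Lipschitz case}\label{lip}
For $f,g\in L^1(I)$, write $g\lhd f$ if
$$
\int_I(g-\lambda)^+\le\int_I(f-\lambda)^+\quad\text{and}\quad\int_I(-g-\lambda)^+\le\int_I(-f-\lambda)^+\qquad\text{for all }\lambda\ge0.
$$
This holds, in particular, if $g^+\le f^+$ and $g^-\le f^-$ pointwise. Call $N\colon L^1(I)\to\R$ \emph{regular} if it is convex and Lipschitz, and $N(g)\le N(f)$ whenever $g\lhd f$. For such $N$ we again define $\Osc_N$ by \eqref{Osc}. The goal of this section is to prove \eqref{main} for regular $N$.

\subsection{Two elementary facts}
The first one is the classical contraction property of rearrangement.

\begin{lemma}\label{contr}
If $f,g\in L^1(I)$, then $f^*-g^*\lhd f-g$. In particular, $\|f^*-g^*\|_1\le\|f-g\|_1$.
\end{lemma}
\begin{proof}
By Fubini's theorem,
$$
\int_I(f-g-\lambda)^+=\int_\R\big|\{f>y+\lambda\}\setminus\{g>y\}\big|\,dy\ge\int_\R\big(|\{f>y+\lambda\}|-|\{g>y\}|\big)^+dy.
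$$
The last integral does not change when $f,g$ are replaced by $f^*,g^*$. For that pair the level sets are nested, so equality holds. Interchanging $f$ and $g$ gives the second inequality in the definition of $\lhd$. Taking $\lambda=0$ gives the $L^1$ bound.
\end{proof}

Let $T_R(x)=\max(-R,\min(x,R))$.

\begin{lemma}\label{trunc}
Let $N$ be regular or admissible. Then $\Osc_N(T_R(\phi),\pi)\le\Osc_N(\phi,\pi)$. If $|\phi|\le R$, the infimum in \eqref{Osc} may be taken over $c\in[-R,R]^\pi$.
\end{lemma}
\begin{proof}
Both claims follow from $(T_R(\phi)-T_R(c_J))^\pm\le(\phi-c_J)^\pm$.
\end{proof}

\subsection{A partition adapted to $\sigma$}
Let $\Delta_m$ be the set of partitions $P=(J_1,\dots,J_m)$ of $I$ into $m$ consecutive closed intervals, some of which may be single points. We identify $\Delta_m$ with the simplex of the vectors of lengths. The next statement is the core of the paper.

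\begin{prop}\label{key}
For every packing $\sigma$ and every $\delta>0$ there is an integer $m$ with the following property. If $v\colon\Delta_m\to\R^m$ is continuous, then there is $P=(J_1,\dots,J_m)\in\Delta_m$ such that
$$
g=\sum_{j=1}^mv_j(P)\chi_{J_j}\qquad\text{and}\qquad\pi=\{J_j\colon|J_j|>\delta\}
$$
satisfy two conditions:
\begin{enumerate}
\item on each $K\in\sigma$, the function $g^*$ is a.e. equal to a constant $c_K$;
\item there is $\kappa\colon\pi\to\sigma$ satisfying \eqref{finer} such that $g=c_{\kappa(J)}$ a.e. on each $J\in\pi$.
\end{enumerate}
\end{prop}

\begin{remark}
Topological arguments are a standard way to divide a segment into parts of equal value. See Lopez and Reisner~\cite{LR}, who use Brouwer's theorem, and Avvakumov and Karasev~\cite{AK}, who pass values up a hierarchy of subdivisions. A proof of the rising sun lemma by repeated splitting in two is due to Korenovskyy, Lerner, and Stokolos~\cite{KLS}. Here the parts must form several groups of prescribed total lengths, and the values of the groups must come in a prescribed order. The order is enforced by rule \eqref{rule} below.
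\end{remark}

\begin{proof}[Proof of Proposition~\ref{key}]
Add intervals of length at most $\delta$ to $\sigma$ to obtain a partition $K_1,\dots,K_n$ of $I$, numbered from left to right. Put $d_i=|K_i|>0$. We think of $d_i$ as the available amount of color $i$, and we distribute the colors over a binary tree.

Fix an integer $r>1/\delta$, and let $D=nr$ and $m=2^D$. The vertices of the tree are the words $w$ of length at most $D$ in the letters $0,1$. The root is the empty word $\varnothing$, the children of $w$ are $w0$ and $w1$, and the leaves are the words of length $D$. For a word $w$ of length $\ell<D$, let $k(w)\in\{1,\dots,n\}$ be congruent to $\ell$ modulo $n$, and put
$$
\ve_i^w=1\ \text{ for }i\le k(w),\qquad \ve_i^w=-1\ \text{ for }i>k(w).
$$
On the ancestors of any leaf, $k$ takes each of its values exactly $r$ times.

\smallskip
\emph{Step 1: from the root to the leaves.}
Let $\mathcal X$ be the cube of all arrays $x=(x_i^w)$ with entries in $[0,1]$, where $1\le i\le n$ and $w$ is not a leaf. For $x\in\mathcal X$ define
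$$
u_i^\varnothing=d_i,\qquad u_i^{w0}=x_i^wu_i^w,\qquad u_i^{w1}=(1-x_i^w)u_i^w.
$$
Starting from $J^\varnothing=I$, split each $J^w$ into a left part $J^{w0}$ and a right part $J^{w1}$ so that $|J^w|=\sum_iu_i^w$ at every vertex. The intervals of the leaves form a partition $P(x)\in\Delta_m$, and
\begin{equation}\label{rows}
\sum_{w\text{ a leaf}}u_i^w=d_i,\qquad 1\le i\le n.
\end{equation}
For a leaf $w$, let $v^w$ be the corresponding coordinate of $v(P(x))$. All these quantities are continuous in $x$.

\smallskip
\emph{Step 2: from the leaves to the root.}
Fix $\eta\in(0,1)$. We attach a vector $c^w\in\R^n$ to every vertex. For a leaf, let $c^w=(v^w,\dots,v^w)$. If $w$ is not a leaf and $c^{w0},c^{w1}$ have been defined, put
\begin{equation}\label{bid}
b_i^{ws}=c_i^{ws}+\eta\,\ve_i^w\,(\delta-|J^{ws}|)^+,\qquad s=0,1,
\end{equation}
and
\begin{equation}\label{rule}
c_i^w=\begin{cases}\max(b_i^{w0},b_i^{w1}),& i\le k(w),\\ \min(b_i^{w0},b_i^{w1}),& i>k(w).\end{cases}
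\end{equation}
These vectors are continuous in $x$, and
\begin{equation}\label{order}
c_1^w\ge c_2^w\ge\dots\ge c_n^w\qquad\text{for every }w.
\end{equation}
Indeed, suppose that \eqref{order} holds for both children of $w$. Since $\ve_i^w$ decreases in $i$, so do $b_i^{w0}$ and $b_i^{w1}$, and hence so do their maximum and their minimum. Switching from the maximum to the minimum preserves this property.

\smallskip
\emph{Step 3: a fixed point.}
Let $\Pi$ be the nearest-point projection of $\R$ onto $[0,1]$. By Brouwer's theorem, the continuous self-map of $\mathcal X$ given by
$$
x_i^w\mapsto\Pi\big(x_i^w+\ve_i^w(b_i^{w0}-b_i^{w1})\big)
$$
has a fixed point. We claim that at this point
\begin{equation}\label{compl}
u_i^{ws}>0\quad\Longrightarrow\quad c_i^w=b_i^{ws}.
\end{equation}
If $c_i^w\ne b_i^{w0}$, then $\ve_i^w(b_i^{w0}-b_i^{w1})<0$ by \eqref{rule}. This forces $x_i^w=0$, so $u_i^{w0}=0$. If $c_i^w\ne b_i^{w1}$, the same expression is positive, so $x_i^w=1$ and $u_i^{w1}=0$. This proves \eqref{compl}.

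Let $w$ be a leaf with $u_i^w>0$. Then $u_i^a>0$ for every ancestor $a$ of $w$. Applying \eqref{compl} and \eqref{bid} along the path from the root to $w$, we obtain
\begin{equation}\label{approx}
|c_i^\varnothing-v^w|\le D\eta\delta.
\end{equation}
If, in addition, $|J^w|>\delta$, the last term in \eqref{bid} vanishes along this path. Therefore,
\begin{equation}\label{exact}
c_i^a=v^w\quad\text{for every ancestor $a$ of $w$}.
\end{equation}

\smallskip
\emph{Step 4: a long leaf has only one color.}
Suppose that, at the fixed point, a leaf $w$ satisfies $|J^w|>\delta$, $u_i^w>0$, and $u_j^w>0$ for some $i<j$. Take an ancestor $a$ of $w$ with $k(a)=i$, and let $a'$ be the child of $a$ that is not on the path to $w$. By \eqref{rule}, and by \eqref{exact} for both colors,
$$
b_i^{a'}\le c_i^a=v^w=c_j^a\le b_j^{a'}.
$$
On the other hand, $\ve_i^a=1$ and $\ve_j^a=-1$, so \eqref{bid} and \eqref{order} give
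$$
b_i^{a'}-b_j^{a'}\ge2\eta\,(\delta-|J^{a'}|)^+.
$$
Hence $|J^{a'}|\ge\delta$. There are $r$ such ancestors $a$, and the corresponding intervals $J^{a'}$ have disjoint interiors. Since $r\delta>1$, this is impossible.

\smallskip
\emph{Step 5: the limit $\eta\to0$.}
By \eqref{rows} and \eqref{approx}, the vectors $c^\varnothing$ are bounded uniformly in $\eta$. Choose a sequence $\eta\to0$ along which the fixed points converge to some $x\in\mathcal X$ and the vectors $c^\varnothing$ converge to some $c$. Then $c_1\ge\dots\ge c_n$. By continuity, \eqref{approx}, and Step~4, every leaf $w$ has the following properties at the point $x$:
\begin{itemize}
\item if $u_i^w>0$, then $v^w=c_i$;
\item if $|J^w|>\delta$, then $u_i^w>0$ for exactly one $i$.
\end{itemize}
Take $P=P(x)$. The first property and \eqref{rows} show that, for every $\lambda$,
$$
|\{g=\lambda\}|=\sum_{w\colon v^w=\lambda}\ \sum_iu_i^w=\sum_{i\colon c_i=\lambda}\ \sum_wu_i^w=\sum_{i\colon c_i=\lambda}d_i,
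$$
where $w$ runs over leaves. Thus $g^*=\sum_ic_i\chi_{K_i}$ a.e., which proves (1). If $J^w\in\pi$ and $i$ is its only color, then $d_i\ge u_i^w=|J^w|>\delta$, so $K_i\in\sigma$. Put $\kappa(J^w)=K_i$. Then \eqref{finer} follows from \eqref{rows}, and $v^w=c_i$. This proves (2).
\end{proof}

\subsection{The choice of $v$ and the conclusion}
\begin{proof}[Proof of \eqref{main} for regular $N$]
Let $L$ be the Lipschitz constant of $N$. By Lemma~\ref{contr}, both sides of \eqref{main} are $L$-Lipschitz functions of $\phi\in L^1(I)$. We may therefore assume that $\phi$ is continuous on $I$. Let $\omega$ be its modulus of continuity, and take $R>\max|\phi|$.

Fix $\delta>0$ and let $m$ be given by Proposition~\ref{key}. For $P\in\Delta_m$ and $y\in[-R,R]^m$, put
$$
F(P,y)=N\Big(\phi-\sum_{j=1}^my_j\chi_{J_j}\Big)+\frac{\delta}{mR^2}\sum_{j=1}^my_j^2.
$$
This function is continuous on a compact set and strictly convex in $y$. Hence $F(P,\cdot)$ has a unique minimizer $v(P)$, and $v$ is continuous. Apply Proposition~\ref{key} to obtain $P$, $g$, and $\pi\preceq\sigma$.

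Since $g^*$ is constant on each $K\in\sigma$, the monotonicity of $N$ and Lemma~\ref{contr} give
\begin{equation}\label{lower}
\Osc_N(\phi^*,\sigma)\le N\Big(\sum_{K\in\sigma}(\phi^*-g^*)\chi_K\Big)\le N(\phi^*-g^*)\le N(\phi-g).
\end{equation}
Now take any $c\in[-R,R]^\pi$. Put $y_j=c_{J_j}$ if $J_j\in\pi$. Otherwise, let $y_j$ be any value of $\phi$ on $J_j$, so that $|\phi-y_j|\le\omega(\delta)$ there. By the minimality of $v(P)$,
$$
N(\phi-g)\le F(P,v(P))\le F(P,y)\le N\Big(\sum_{J\in\pi}(\phi-c_J)\chi_J\Big)+L\omega(\delta)+\delta.
$$
Taking the infimum over $c$, and using Lemma~\ref{trunc} and \eqref{lower}, we get
$$
\Osc_N(\phi^*,\sigma)\le\Osc_N(\phi,\pi)+L\omega(\delta)+\delta.
$$
Since $\delta$ is arbitrary, \eqref{main} follows.
\end{proof}

\section{Proof of Theorem~\ref{th1} in the general case}\label{gen}
We approximate an admissible functional from below by regular ones. Two classical facts are needed; see \cite[Chapter~2]{BS}. The Hardy--Littlewood inequality states that $\int_Ifh\le\int_If^*h^*$ for $f,h\ge0$. Ryff's theorem states that every $h\in L^\infty(I)$ equals $h^*\circ\tau$ a.e. for some measure-preserving map $\tau\colon I\to I$.

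\begin{lemma}\label{minor}
Let $N$ be admissible, $f_0\in L^1(I)$, and $\lambda<N(f_0)$. Then there is a regular functional $M\le N$ with $M(f_0)>\lambda$.
\end{lemma}
\begin{proof}
Being convex and lower semicontinuous, $N$ is the supremum of its continuous affine minorants. So there are $h\in L^\infty(I)$ and $\beta\in\R$ such that
$$
\int_If_0h-\beta>\lambda\qquad\text{and}\qquad\int_Ifh-\beta\le N(f)\ \text{ for all }f\in L^1(I).
$$
Define
$$
M(f)=\int_I(f^+)^*(h^+)^*+\int_I(f^-)^*(h^-)^*-\beta.
$$
Since $f_0h\le f_0^+h^++f_0^-h^-$, the Hardy--Littlewood inequality gives $M(f_0)>\lambda$.

To see that $M\le N$, write $h=h^*\circ\tau$. Given $f$, put
$$
G(s)=(f^+)^*(s)\,\chi_{\{h^*>0\}}(s)-(f^-)^*(1-s)\,\chi_{\{h^*<0\}}(s),\qquad g=G\circ\tau.
$$
Then $(g^\pm)^*\le(f^\pm)^*$. Also, $h^*(s)=(h^+)^*(s)$ where $h^*>0$, and $h^*(s)=-(h^-)^*(1-s)$ a.e. where $h^*<0$. By \eqref{adm},
$$
M(f)=\int_IGh^*-\beta=\int_Igh-\beta\le N(g)\le N(f).
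$$

It remains to check regularity. There is a finite positive measure $\mu$ on $(0,1]$ such that $(h^+)^*(s)=\mu((s,1])$ for a.e. $s$. Hence the first term of $M(f)$ is the integral with respect to $d\mu(t)$ of
$$
\int_0^t(f^+)^*=\sup_{|E|\le t}\int_Ef=\inf_{y\ge0}\Big(ty+\int_I(f-y)^+\Big).
$$
The middle expression is convex and $1$-Lipschitz in $f$, and the last one is monotone with respect to $\lhd$. The second term of $M(f)$ is treated in the same way, with $-f$ and $-h$ in place of $f$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $S$ be the right-hand side of \eqref{main}. We may assume that $S<\infty$ and $\sigma\ne\varnothing$.

Suppose first that $|\phi|\le R$, and take $\lambda<\Osc_N(\phi^*,\sigma)$. The set
$$
\mathcal C=\Big\{\sum_{K\in\sigma}(\phi^*-c_K)\chi_K\colon c\in[-R,R]^\sigma\Big\}
$$
is compact in $L^1(I)$, and $N>\lambda$ on it. By Lemma~\ref{minor}, it is covered by finitely many open sets $\{M_l>\lambda\}$, where the $M_l\le N$ are regular. Their maximum $M$ is regular, $M\le N$, and $M>\lambda$ on $\mathcal C$. By Lemma~\ref{trunc} and the result of Section~\ref{lip},
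$$
\lambda\le\Osc_M(\phi^*,\sigma)\le\sup_{\pi\preceq\sigma}\Osc_M(\phi,\pi)\le S.
$$
This proves \eqref{main} for bounded functions.

Now let $\phi\in L^1(I)$. The rearrangement of $T_R(\phi)$ is $T_R(\phi^*)$. By the bounded case and Lemma~\ref{trunc}, for each positive integer $R$ there is $c^R\in\R^\sigma$ with
$$
N\Big(\sum_{K\in\sigma}\big(T_R(\phi^*)-c^R_K\big)\chi_K\Big)\le S+\frac1R.
$$
The sublevel sets of $N$ are bounded in $L^1(I)$, and $T_R(\phi^*)\to\phi^*$ in $L^1(I)$. Hence the vectors $c^R$ are bounded. Passing to a convergent subsequence and using the lower semicontinuity of $N$, we obtain $\Osc_N(\phi^*,\sigma)\le S$.
\end{proof}

\section{Proof of Corollary~\ref{cor}, Theorem~\ref{th2}, and Theorem~\ref{th3}}\label{rest}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\pi\preceq\sigma$, then \eqref{finer} implies
$$
\sum_{J\in\pi}|J|\,\theta(|J|)\le\sum_{K\in\sigma}|K|\,\theta(|K|),\qquad\mesh\pi\le\mesh\sigma,\qquad|\pi|\le|\sigma|.
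$$
Combine these inequalities with \eqref{main} and take the supremum over $\sigma$. For (1) use $N(f)=\int_IQ(f)$, and for (3) use $N(f)=\|f\|_p$.
\end{proof}

In what follows we write
$$
e_p(\phi,J)=|J|\osc_p^p(\phi,J)=\inf_c\int_J|\phi-c|^p.
$$

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $p\ge1$. For $q=p$, the inequality is part (2) of Corollary~\ref{cor} with $N=\|\cdot\|_p$ and $s=1$. For $q=\infty$ and $|K|\le t$, Theorem~\ref{th1} gives
$$
e_p(\phi^*,K)\le\sup_{\pi\preceq\{K\}}\sum_{J\in\pi}e_p(\phi,J)\le|K|\,\xi_\phi^{p,\infty}(t)^p,
$$
as required. For all other exponents we exhibit a step function that violates the inequality. The last two examples are given on longer intervals and can be rescaled to $I$.

\smallskip
\emph{Case 1: $q<p$.} Let $\alpha=q/p<1$, $t=1/2$, and, for a small $\ve>0$,
\begin{equation}\label{spikes}
\phi=\chi_{[0,\ve]}-\chi_{[\ve,2\ve]},\qquad\text{so that}\qquad\phi^*=\chi_{[0,\ve]}-\chi_{[1-\ve,1]}.
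\end{equation}
On either half $K$ of $I$ we have
$$
e_p(\phi^*,K)=\min_c\big(\ve|1-c|^p+(t-\ve)|c|^p\big)=\ve(1+o(1)),\qquad\ve\to0,
$$
because the minimum is at most $\ve$ and the minimizer therefore tends to $0$. Since $|J|\osc_p^q=|J|^{1-\alpha}e_p^\alpha$, we get $\xi^{p,q}_{\phi^*}(t)^q\ge(2+o(1))\,t^{1-\alpha}\ve^\alpha$.

In a packing of mesh at most $t$, the intervals with $e_p(\phi,J)>0$ lie in $[0,t+2\ve]$, and $\sum_Je_p(\phi,J)\le\int_I|\phi|^p=2\ve$. H\"older's inequality gives $\xi^{p,q}_\phi(t)^q\le(t+2\ve)^{1-\alpha}(2\ve)^\alpha$. Since $2^\alpha<2$, the inequality fails for small $\ve$.

\smallskip
\emph{Case 2: $p<q<\infty$.} This case reflects the behavior of $JN_q$ found in~\cite{DHKY}; we give a direct example. Let $t=1$, $f=\chi_{[0,1/2]}$, and $\gamma=\osc_p(f,I)>0$. The function
$$
s\mapsto\inf_c\big(s|1-c|^p+(1-s)|c|^p\big)
$$
is concave on $[0,1]$ and symmetric about $1/2$. Hence $\osc_p(f,J)\le\gamma$ for all $J$. Put
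$$
B=\gamma\ve^{-1/q},\qquad E=[\tfrac12-\ve,\tfrac12],\qquad\phi=f+B\chi_E.
$$
Then $\phi^*=f+B\chi_{[0,\ve]}$, and the packing $\{[0,2\ve],[2\ve,1-2\ve]\}$ shows that
$$
\xi^{p,q}_{\phi^*}(1)^q\ge2\gamma^{2q}+(1-4\ve)\gamma^q.
$$
It suffices to prove that $\sum_{J\in\pi}|J|\osc_p^q(\phi,J)\le\gamma^q+o(1)$ as $\ve\to0$, uniformly in $\pi$. We use the relations
$$
|J|\osc_p^q(\phi,J)\le\int_J|\phi-c|^q\ \text{ for every }c,\qquad (B+1)^q\ve=\gamma^q+o(1).
$$
An interval contributes to the sum only if its interior contains an endpoint of $E$. If it contains exactly one, take for $c$ the value of $\phi$ on $J\setminus E$. The contribution is then at most $(B+1)^q|J\cap E|$, and all such intervals together contribute at most $\gamma^q+o(1)$.

If the interior of $J$ contains both endpoints, then $J$ is the only contributor. Let $\rho=((B+1)^p\ve)^{1/2}$, which tends to $0$ because $p<q$. If $|J|\le\rho$, the choice $c=0$ bounds the contribution by $\rho+(B+1)^q\ve$. If $|J|>\rho$, a best constant $c\in[0,1]$ for $f$ on $J$ gives
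$$
\osc_p^p(\phi,J)\le\gamma^p+\frac{(B+1)^p\ve}{|J|}\le\gamma^p+\rho.
$$
In both cases the contribution is at most $\gamma^q+o(1)$.

\smallskip
\emph{Case 3: $p=q<1$.} On $[0,4]$, let $\phi$ take the values $1,0,2$ on $[0,2)$, $[2,3]$, $(3,4]$, respectively, and let $t=2$. Since $|c|^p+|1-c|^p\ge1$, we have $e_p(\phi^*,[0,2])=e_p(\phi^*,[2,4])=1$.

We claim that $e_p(\phi,J)\le2^p|J\cap[2,3]|$ whenever $|J|\le2$. If $J\supset[2,3]$, take $c=0$ and note that $|J\setminus[2,3]|\le1$. Otherwise $\phi$ takes at most one value on $J\setminus[2,3]$, and we take that value for $c$ (or $c=0$ if this set is empty). Summing over a packing, we get $\xi^{p,p}_\phi(2)^p\le2^p<2\le\xi^{p,p}_{\phi^*}(2)^p$.

\smallskip
\emph{Case 4: $p<1$ and $q=\infty$.} Let $a=1/(4-2^p)<1/2$ and $t=1$. On $[0,3]$, let $\phi$ take the values $2,0,1$ on $[0,1]$, $(1,2+2a)$, $[2+2a,3]$, respectively. On an interval $J$ of length at most $1$ it takes at most two values. Choosing the more frequent one for $c$, we get $\osc_p^p(\phi,J)\le2^{p-1}$.

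On $K=[1-a,2-a]$, the function $\phi^*$ takes the values $2,1,0$ on sets of measure $a$, $1-2a$, $a$. The function $c\mapsto\av{|\phi^*-c|^p}{K}$ is concave on $[0,1]$ and on $[1,2]$, and it grows as $c$ moves away from $[0,2]$. So its minimum is attained at $0$, $1$, or $2$, and
$$
\osc_p^p(\phi^*,K)=\min(2a,\,1-2a+2^pa)=2a>2^{p-1}.
$$
The last inequality is equivalent to $(2-2^p)^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We may assume that $\sigma\ne\varnothing$. Take continuous functions $\phi_k\to\phi$ in $L^1(I)$, and choose $\delta_k>0$ so that $|\phi_k(s)-\phi_k(s')|\le1/k$ whenever $|s-s'|\le\delta_k$. Apply Proposition~\ref{key} with $\delta=\delta_k$ and $v_j(P)=\av{\phi_k}{J_j}$, where the average over a point means the value at that point. We obtain $g_k$, $\pi_k$, $\kappa_k$, and constants $c_{K,k}$. Since $|g_k-A_{\pi_k}\phi_k|\le1/k$ a.e. and $A_{\pi_k}$ is a contraction on $L^1(I)$,
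\begin{equation}\label{close}
\|g_k-A_{\pi_k}\phi\|_1\to0.
\end{equation}

List the members of $\pi_k$ in order of decreasing length as $J_{k,1},J_{k,2},\dots$. Continue the list indefinitely with the one-point interval $\{0\}$, on which $\kappa_k$ is defined arbitrarily. Then $|J_{k,l}|\le1/l$. Passing to a diagonal subsequence, we may assume that, for every $l$, the intervals $J_{k,l}$ converge to an interval $J_l$ and $\kappa_k(J_{k,l})$ is eventually constant. Let $\pi$ consist of the non-degenerate $J_l$, and let $\kappa(J_l)$ be that eventual value. These intervals have disjoint interiors, and \eqref{finer} holds by Fatou's lemma.

For a continuous $f$, consider the expansion
$$
A_{\pi_k}f-f=\sum_l\big(\av{f}{J_{k,l}}-f\big)\chi_{J_{k,l}}.
$$
Each term converges in $L^1(I)$ to the corresponding term for $\pi$. The sum over $l>l_0$ is bounded a.e. by the modulus of continuity of $f$ at $1/l_0$, for every $k$ and for $\pi$ as well. Hence $A_{\pi_k}f\to A_\pi f$ in $L^1(I)$. All these operators are contractions, so the same holds for every $f\in L^1(I)$.

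Put $g=A_\pi\phi$. By \eqref{close} and Lemma~\ref{contr}, $g_k^*\to g^*$ in $L^1(I)$. Therefore $c_{K,k}$ converges to a number $c_K$, and $g^*=c_K$ a.e. on $K$. For $J_l\in\pi$ and large $k$ we have $\av{\phi_k}{J_{k,l}}=c_{\kappa(J_l),k}$. Letting $k\to\infty$ completes the proof of \eqref{sun}.

To prove \eqref{jensen}, we use the Hardy--Littlewood--P\'olya theorem. It says that for $f_1,f_2\in L^1(I)$ with equal integrals, $\int_IH(f_1)\le\int_IH(f_2)$ for all convex $H$ if and only if $\int_0^sf_1^*\le\int_0^sf_2^*$ for all $s$. Together with Jensen's inequality, it gives $\int_0^sg^*\le\int_0^s\phi^*$. Thus
$$
\int_0^sg^*\le\int_0^sA_\sigma\phi^*
$$
whenever $s$ is not interior to a member of $\sigma$. Both sides are affine on each $K\in\sigma$, so this holds for all $s$, with equality at $s=1$. The function $A_\sigma\phi^*$ is decreasing, and the same theorem yields $\int_IH(g)\le\int_IH(A_\sigma\phi^*)$. Subtracting both sides from $\int_IH(\phi)=\int_IH(\phi^*)$ gives \eqref{jensen}.
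\end{proof}

We end with two remarks on the form of inequality \eqref{main}.

\begin{remark}
The number of intervals in $\pi$ cannot be bounded in terms of the number of intervals in $\sigma$. Let $\ve=1/(4n^2)$, let $\phi$ be the indicator of $\bigcup_{j=0}^{n-1}[j/n,j/n+\ve]$, and let $K=[0,1/(2n)]$. Then $e_1(\phi^*,K)=n\ve$, while $e_1(\phi,J)\le\ve$ whenever $|J|\le|K|$. So for $\sigma=\{K\}$ and the $L^1$ norm, at least $n$ intervals are needed.
\end{remark}

\begin{remark}
For the $L^1$ norm, \eqref{main} becomes false if the best constants are replaced by averages on both sides. Take $\phi$ from \eqref{spikes} with $\ve<1/8$, and let $\sigma$ consist of the two halves of $I$. Then $\|\phi^*-A_\sigma\phi^*\|_1=4\ve(1-2\ve)>3\ve$. However, $\|\phi-A_\pi\phi\|_1\le3\ve$ for every packing $\pi$. Indeed, an interval contained in $[0,2\ve]$ contributes at most its length. The only other possible contributor is an interval $J=[y,z]$ with $y<2\ve<z$, and it contributes at most $\int_J|\phi|+|\int_J\phi|=2\min(\ve,2\ve-y)$. The total is then at most $y+2\min(\ve,2\ve-y)\le3\ve$.
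\end{remark}

\begin{thebibliography}{99}

\bibitem{ASZ} M.~Abdrakhmanov, L.~Slavin, P.~Zatitskii. Monotone rearrangement in averaging classes. arXiv:2306.16690

\bibitem{AM} S.~Astashkin, M.~Milman. Garsia--Rodemich spaces: local maximal functions and interpolation. arXiv:1706.03045

\bibitem{AK} S.~Avvakumov, R.~Karasev. Equipartition of a segment. arXiv:2009.09862

\bibitem{BL} S.~Barza, M.~Lind. A variation on the P\'olya--Szeg\H{o} principle in one dimension. arXiv:2607.03450

\bibitem{BS} C.~Bennett, R.~Sharpley. Interpolation of operators. Pure and Applied Mathematics, 129. Academic Press, Boston, 1988

\bibitem{Br71} Yu.~A.~Brudnyi. Spaces defined by means of local approximations. {\it Trudy Moskov. Mat. Obshch.}, 24 (1971), 69--132

\bibitem{Br75} Yu.~A.~Brudnyi. Moduli of continuity and rearrangements. {\it Math. Notes}, 18 (1975), no.~1, 619--621

\bibitem{DHKY} G.~Dafni, T.~Hyt\"onen, R.~Korte, H.~Yue. The space $JN_p$: nontriviality and duality. {\it J. Funct. Anal.}, 275 (2018), no.~3, 577--603

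\bibitem{GR} A.~M.~Garsia, E.~Rodemich. Monotonicity of certain functionals under rearrangement. {\it Ann. Inst. Fourier}, 24 (1974), no.~2, 67--116

\bibitem{Gun} S.~Wijesiri Gunawardana. Monotone rearrangement for flattening weights $F_2$. arXiv:2611.14208

\bibitem{Kl} I.~Klemes. A mean oscillation inequality. {\it Proc. Amer. Math. Soc.}, 93 (1985), no.~3, 497--500

\bibitem{Kor} A.~Korenovskii. Mean oscillations and equimeasurable rearrangements of functions. Lecture Notes of the Unione Matematica Italiana, 4. Springer, Berlin, 2007

\bibitem{KLS} A.~A.~Korenovskyy, A.~K.~Lerner, A.~M.~Stokolos. On multidimensional F.~Riesz's ``rising sun'' lemma. arXiv:math/0308211

\bibitem{LR} M.~A.~Lopez, S.~Reisner. A note on equipartition. arXiv:0707.4298

\bibitem{Osw} P.~Oswald. On the moduli of continuity of equimeasurable functions in the classes $\varphi(L)$. {\it Math. Notes}, 17 (1975), no.~2, 134--141

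\bibitem{SZ} L.~Slavin, P.~Zatitskii. Monotone rearrangement does not increase generalized Campanato norm in VMO. arXiv:2301.01846

\bibitem{StZ} D.~M.~Stolyarov, P.~B.~Zatitskiy. Theory of locally concave functions and its applications to sharp estimates of integral functionals. {\it Adv. Math.}, 291 (2016), 228--273

\end{thebibliography}
\end{document}
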